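\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}

\begin{document}
\title[Rationality of toric cobordism invariants]{A direct proof of rationality
for cobordism invariants of stable pairs on toric 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen proved that the cobordism partition function of stable pairs on a
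nonsingular projective toric 3-fold is rational, by reduction to the
Pandharipande--Pixton theorem on descendents. We give a direct proof. Torus
localization shows that each series of virtual Chern numbers, multiplied by a
suitable polynomial, has absolutely summable coefficients. These coefficients
are integers, so almost all of them vanish. The argument uses no descendents,
degenerations, capped vertices or wall-crossing.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Virtual classes and Chern numbers}
A perfect obstruction theory of virtual dimension $d$ on a quasi-projective
scheme $M$ gives a class $[M]^\vir\in A_d(M)$ and a virtual tangent bundle
$T^\vir\in K^0(M)$ \cite{BF}. Shen \cite{Shen} lifted $[M]^\vir$ to a class
$[M]^\vir_\Omega\in\Omega_d(M)$ in algebraic cobordism; the definition is
recalled in \eqref{def}. Chern numbers are linear coordinates on
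$\Omega_d(\pt)\otimes\mathbb{Q}$ \cite{LM}, so the following statement turns
questions about cobordism invariants into questions about integers.

\begin{thm}[Shen]\label{chern}
The class $[M]^\vir_\Omega$ depends only on $M$ and its obstruction theory. For
projective $M$, its image in $\Omega_d(\pt)$ has Chern numbers
\[
\int_{[M]^\vir}c^I(T^\vir),\qquad
c^I=c_1^{i_1}\cdots c_d^{i_d},\quad i_1+2i_2+\dots+di_d=d.
\]
\end{thm}

We include a proof so that no result of \cite{Shen} is assumed. This part is a
condensed form of Shen's argument, with independence of choices treated through
charts of the cone stack, as in Kiem--Park \cite{KP}. That virtual Chern
numbers come from a cobordism class was shown earlier, for dg-manifolds, by
Ciocan-Fontanine and Kapranov \cite{CFK}.

\subsection{Cobordism invariants of stable pairs}
Fix a nonsingular projective 3-fold $X$ and $0\ne\beta\in H_2(X,\Z)$. A stable
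pair is a pure 1-dimensional sheaf $F$ with a section $\cO_X\to F$ whose
cokernel has finite length. The pairs with $[F]=\beta$ and $\chi(F)=n$ have a
fine projective moduli scheme $P_n(X,\beta)$, with a perfect obstruction theory
of virtual dimension $d=\int_\beta c_1(X)$ \cite{PT}. Write
$[P_{n,\beta}]\in\Omega_d(\pt)$ for the image of its virtual cobordism class,
and put
\[
Z^X_{\Omega,\beta}(q)=\sum_n[P_{n,\beta}]\,q^n .
\]
Our aim is a short proof of the rationality theorem of \cite{Shen}. We obtain
it with the following description of the denominator.

\begin{thm}\label{main}
If $X$ is a nonsingular projective toric 3-fold, then $Z^X_{\Omega,\beta}(q)$
is the Laurent expansion of a rational function. More precisely, let $h$ bound
the multiplicities in all effective torus-invariant 1-cycles of class $\beta$.
Then for large $K$,
\[
\prod_{j=1}^h\big(1-(-q)^j\big)^K\cdot Z^X_{\Omega,\beta}(q)
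\]
is a Laurent polynomial with coefficients in $\Omega_d(\pt)\otimes\mathbb{Q}$.
\end{thm}

In \cite{Shen} the virtual Chern numbers are rewritten as descendent
invariants, and rationality is then quoted from Pandharipande--Pixton
\cite{PP2}. The difficulty lies in the quoted theorem. Its proof uses relative
stable pairs, capped localization, and inductions through auxiliary geometries
built from $A_n$ and Hirzebruch surfaces. It rests in turn on the descendent
theory of local curves \cite{PP1} and the capped vertex of \cite{MOOP}. We use
none of these. In fact our argument also reproves the statement that Shen
quotes (Remark \ref{desc}).

More recent proofs of rationality cover other ranges. Schimpf \cite{Sch} treats
local curves by localization and Bethe roots. Maulik and Ranganathan \cite{MR}
treat primary insertions on toric 3-folds by logarithmic degeneration.
Anderson--Joyce and Karpov--Moreira (see \cite[Section 1]{AJ}) treat
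descendents by wall-crossing, when $c_1(X)$ is positive on every effective
summand of $\beta$. The functional equation conjectured in \cite{Shen} is not
addressed here.

\subsection{Integrality and rationality}
The pieces of the localization formula are not rational. The simplest vertex is
$(1+q)^\lambda=\sum_k\binom{\lambda}{k}q^k$, where $\lambda$ is a ratio of
torus weights \cite{PT2}. However, if $\lambda$ is specialized to a complex
number, then $(1+q)^K(1+q)^\lambda$ has absolutely summable coefficients for
large $K$. We show that every piece of the localization formula has a property
of this kind. The sum of the pieces has integer coefficients, and an absolutely
summable sequence of integers has finite support. So we never have to find out
how the irrational pieces cancel.

The relevance of integrality was pointed out by Okounkov
\cite[Section 4.1.5]{Ok}. He notes that, by Carlson's theorem, a
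Donaldson--Thomas series converging for $|q|<1$ is either rational or has the
unit circle as a natural boundary. Our contribution is an estimate on the
localization terms which makes integrality sufficient. Carlson's theorem itself
is not needed.

\subsection{Plan of the paper}
Section 1 proves Theorem \ref{chern}. Section 2 gives an elementary criterion
for rationality. In Section 3 we arrange the torus-fixed loci, for all $n$ at
once, into finitely many families, and compute $T^\vir$ along them. Section 4
combines these to prove Theorem \ref{main}.

\subsection{Notation}
The ground field is $\C$, and $\Z_+$ is the set of positive integers. Pullbacks
of bundles and $K$-classes along evident projections are suppressed. Torus
characters are written multiplicatively. For a character $t\ne1$ and
$\ell\in\Z$ we put $[\ell]_t=t(1-t^\ell)/(1-t)$. Thus for $\ell\ge0$,
\begin{equation}\label{bracket}
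[\ell]_t=t+t^2+\dots+t^\ell,\qquad [-\ell]_t=-t\,[\ell]_{t^{-1}} .
\end{equation}

\section{Virtual cobordism class and Chern numbers}

\subsection{Algebraic cobordism}
We use three properties of $\Omega_*$ on quasi-projective schemes
\cite[Theorems 3.2.7, 3.6.3, 7.1.3 and Section 7.4]{LM}. The first two hold for
Chow groups as well.
\begin{enumerate}
\item For $S'\subset S$ closed,
$\Omega_*(S')\to\Omega_*(S)\to\Omega_*(S\setminus S')\to0$ is exact.
\item Pullback to a torsor under a vector bundle is an isomorphism.
\item Let $\phi$ be the multiplicative characteristic class with
$\phi(L)=1+\sum_{i\ge1}b_ic_1(L)^i$ on line bundles. There are homomorphisms
$\vartheta:\Omega_*(S)\to A_*(S)[b_1,b_2,\dots]$ which send $\mathbf 1_\pt$ to
$[\pt]$, commute with projective pushforward, and satisfy
\[
\vartheta\circ f^*=\phi(T_f)\cap f^*\circ\vartheta
\]
for every l.c.i.\ morphism $f$ with relative tangent class $T_f$.
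\end{enumerate}

\subsection{The virtual class}
Embed $M$ as a closed subscheme of a nonsingular variety $Y$, with normal cone
$C_Y$. Let $j:C_Y\to W_Y$ be the special fiber of the deformation to the normal
cone, with complement $Y\times\mathbb{A}^1$. The normal bundle of $j$ is
trivial, so $j^*j_*=0$. By (1), the class $\mathbf 1_{Y\times\mathbb{A}^1}$ has
an extension $\xi$ to $W_Y$, and $\alpha_Y=j^*\xi$ is independent of the
extension.

Let $E_0\to E_1$ be a complex of vector bundles representing the dual of the
obstruction theory. By \cite{BF}, the intrinsic normal cone
$\mathfrak C=[C_Y/T_Y]$ is a closed substack of $\mathfrak E=[E_1/E_0]$. Put
$D=\mathfrak C\times_{\mathfrak E}E_1$ and $G=C_Y\times_{\mathfrak C}D$. We get
a diagram of schemes
\begin{equation}\label{chain}
C_Y\xleftarrow{\ f\ }G\xrightarrow{\ g\ }D\xrightarrow{\ \iota\ }E_1
\xrightarrow{\ \pi\ }M,
\end{equation}
where $f$ is an $E_0$-torsor, $g$ is a $T_Y$-torsor and $\iota$ is a closed
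embedding. Define
\begin{equation}\label{def}
[M]^\vir_\Omega=(\pi^*)^{-1}\iota_*(g^*)^{-1}f^*\alpha_Y .
\end{equation}
When the obstruction theory is given by a map of complexes,
$G=C_Y\times_ME_0$ and this is Shen's definition. In Chow groups, the same four
operations take $[C_Y]$ to $[M]^\vir$.

\subsection{Proof of Theorem \ref{chern}}
Let $M\subset Y'$ be a second embedding. The projection induces a smooth map
$W_{Y\times Y'}\to W_Y$. Its special fiber $C_{Y\times Y'}\to C_Y$ is a map over
$\mathfrak C$, and pulls $\alpha_Y$ back to $\alpha_{Y\times Y'}$. Hence $Y$ and
$Y\times Y'$ give the same class on $D$, and by symmetry so does $Y'$.

Let $E'_0\to E'_1$ be a second resolution. Then
$E''=E_1\times_{\mathfrak E}E'_1$ is an $E'_0$-torsor over $E_1$, so \eqref{def}
makes sense with $E''$ in place of $E_1$. This replaces $G\to D\to E_1$ by its
smooth base change along $E''\to E_1$, and so does not change the result. By
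symmetry, $E'_1$ gives the same result too.

Both $\vartheta\xi$ and $\phi(T_Y)\cap[W_Y]$ extend
$\vartheta\mathbf 1_{Y\times\mathbb{A}^1}$, so
$\vartheta\alpha_Y=\phi(T_Y)\cap[C_Y]$. By (3), moving $\vartheta$ past the four
operations along \eqref{chain} produces the factors $\phi(E_0)$, $\phi(-T_Y)$,
$1$ and $\phi(-E_1)$. Therefore
\[
\vartheta[M]^\vir_\Omega=\phi(T^\vir)\cap[M]^\vir .
\]
For a nonsingular projective variety $V$, (3) gives
$\vartheta[V\to\pt]=\int_V\phi(T_V)$. The coefficients of $\phi$ are the
monomial symmetric functions of the Chern roots, and these span the polynomials
in Chern classes. Pushing forward to a point proves the theorem. \qed

\section{Finite differences and a rationality criterion}

\subsection{Tame functions}
Let $H$ be a finite-dimensional commutative $\C$-algebra, with the operator
norm of its regular representation. For $f:\Z_+^r\to H$, let $\Delta_if$ be the
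forward difference in the $i$-th variable, and put
$\Delta^\alpha=\prod_i\Delta_i^{\alpha_i}$. The next definition is a discrete
form of the symbol estimates familiar from pseudodifferential operators.

\begin{definition}
The function $f$ is \emph{tame} if there is an integer $N\ge0$ such that
\[
\Delta^\alpha f(m)=O\Big(\prod_{i=1}^r m_i^{N-\alpha_i}\Big)
\qquad\text{for every }\alpha\in\Z_{\ge0}^r .
\]
The implied constant may depend on $\alpha$, but $N$ may not.
\end{definition}

A \emph{coordinate sum} is a function $\ell(m)=\sum_{i\in J}m_i$ with
$\emptyset\ne J\subset\{1,\dots,r\}$.

\begin{lem}\label{tame}\leavevmode
\begin{enumerate}
\item Polynomials and finitely supported functions are tame. Sums and products
of tame functions are tame.
\item If $g$ is tame on $\Z_+^p$ and $\ell_1,\dots,\ell_p$ are coordinate sums
on $\Z_+^r$, then $g(\ell_1,\dots,\ell_p)$ is tame.
\item Suppose $R:\Z_+\to H$ agrees for large $m$ with a rational function of
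$m$ tending to $1$. Then $g(m)=R(1)\cdots R(m)$ is tame.
\item Let $c,\lambda,\lambda'\in\C$ with $\lambda,\lambda'$ linearly
independent over $\mathbb{R}$. A function on $\Z_+^2$ equal to
$(c+\lambda m_1+\lambda'm_2)^{\pm1}$ outside a finite set is tame.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Only products need comment. Use the Leibniz rule
\[
\Delta^\alpha(fg)(m)=\sum_{\gamma\le\alpha}\binom{\alpha}{\gamma}
\Delta^\gamma f(m)\,\Delta^{\alpha-\gamma}g(m+\gamma).
\]

(2) Raising $m_i$ by one raises by one each $\ell_j$ that involves $m_i$. Raise
them one at a time. This writes $\Delta_i(g\circ\ell)$ as a sum of translates of
the $\Delta_jg$, evaluated at $\ell(m)$, over indices $j$ with $\ell_j\ge m_i$.
Iterating gives
\[
\Delta^\alpha(g\circ\ell)=O\Big(\prod_j\ell_j^N\prod_im_i^{-\alpha_i}\Big),
\]
and $\ell_j\le r\prod_im_i$.

(3) Since $R(m)=1+O(1/m)$, we have $g(m)=O(m^N)$ for some $N$. For large $m$ we
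have $\Delta^\alpha g=R_\alpha g$, where $R_0=1$ and
\[
R_{\alpha+1}(m)=\Delta R_\alpha(m)+R_\alpha(m+1)\big(R(m+1)-1\big).
\]
By induction, $R_\alpha$ is a rational function of size $O(m^{-\alpha})$.

(4) By (1), we need only treat the exponent $-1$ and large $m_1+m_2$. There
$|c+\lambda m_1+\lambda'm_2|$ is at least a positive constant times $m_1+m_2$,
also for real $m_1,m_2>0$. So the partial derivative of order $\alpha$ of the
reciprocal is $O((m_1+m_2)^{-\alpha_1-\alpha_2})$. The same bound follows for
$\Delta^\alpha$.
\end{proof}

\subsection{The criterion}

\begin{prop}\label{crit}
Suppose $Z(y)\in\Z((y))$ is a finite sum of series
\[
y^{n_0}\sum_{m\in\Z_+^r}f(m)\,y^{\nu_1m_1+\dots+\nu_rm_r},
\]
where $r\ge0$, $f:\Z_+^r\to\C$ is tame, and $\nu_i\in\{1,\dots,h\}$. Then
$\prod_{j=1}^h(1-y^j)^KZ(y)$ is a Laurent polynomial for large $K$.
\end{prop}

\begin{proof}
Consider one summand, with $N$ as in the definition of tameness, and put
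$k=N+2$. Fix $m\in\Z_+^r$ and let $J=\{i:m_i>k\}$. The coefficient of $z^m$ in
\[
\prod_{i=1}^r(1-z_i)^k\sum_{m'}f(m')z^{m'}
\]
is a combination, with bounded coefficients, of values of
$\prod_{i\in J}\Delta_i^kf$ at points $m'\in\Z_+^r$ with $0\le m_i-m'_i\le k$.
The $m_i$ with $i\notin J$ are bounded, so this coefficient is
$O(\prod_im_i^{-2})$. Hence the coefficients are absolutely summable.

Absolute summability survives the substitution $z_i=y^{\nu_i}$, multiplication
by a Laurent polynomial, and finite sums. So for large $K$ the coefficients of
$\prod_j(1-y^j)^KZ(y)$ are absolutely summable. They are integers, so only
finitely many are nonzero.
\end{proof}

\section{Stable pairs: fixed loci and virtual tangent bundle}

From now on $X$ is toric with torus $\T$, and $P=\bigsqcup_nP_n(X,\beta)$.

\subsection{Legs and rows}
Each $p\in X^\T$ is the origin of an invariant chart
$U_p=\operatorname{Spec}\C[x_1,x_2,x_3]$. Equivariant sheaves on $U_p$ are
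$\Z^3$-graded modules. Let $t_i$ be the character of $x_i^{-1}$, so that
$T_pX=t_1+t_2+t_3$.

Let $C$ be an invariant Cohen--Macaulay curve of class $\beta$, and let $\cL$ be
the direct image on $X$ of $\cO_C|_{X\setminus X^\T}$. Then
\[
\cL(U_p)=L_1\oplus L_2\oplus L_3,\qquad
L_1=\C[x_1^{\pm1}]\otimes\C[x_2,x_3]/J_1,
\]
and likewise for $L_2$ and $L_3$. Here $J_1$ is a monomial ideal whose colength
is the multiplicity of $C$ along the $x_1$-axis, hence at most $h$. These ideals
determine $C$, so there are finitely many such curves.

We call the $L_i$ the \emph{legs} at $p$. Each monomial $u\notin J_1$ in
$x_2,x_3$ gives a \emph{row} $a$ of $L_1$, consisting of the basis vectors
$v_{a,j}=x_1^{-j}u$ for $j\in\Z$. We put $p_a=p$ and $t_a=t_1$, and write
$u_at_a^j$ for the character of $v_{a,j}$. Rows of the other legs are defined in
the same way. We write $a\preceq b$ if $a$ and $b$ lie in the same leg and the
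monomial of $a$ divides that of $b$.

Let $\cL^+\subset\cL$ be given on each chart by the degrees in $\Z_{\ge0}^3$,
that is, by the $v_{a,j}$ with $j\le0$. It is coherent and contains $\cO_C$, and
the three sheaves agree away from $X^\T$.

\subsection{Fixed loci}
Pandharipande and Thomas describe the fixed pairs as subsheaves of $\cL$
\cite[Section 2]{PT2}. We carry out their description in families and sort the
result.

\begin{prop}\label{fixed}
The fixed scheme $P^\T$ is a finite disjoint union of \emph{towers}
$\bigsqcup_{m\in\Z_+^r}Q_m$, with $r\ge0$. For each tower there are a curve $C$,
a connected projective scheme $Q$, an equivariant family $\mathbb{F}^+$ of
stable pairs over $Q$, and functions $k_a(m)$ indexed by the rows of $C$, with
the following properties.
\begin{enumerate}
\item $Q_m\cong Q$, and the universal sheaf over $Q_m$ has class
\[
\mathbb{F}=\mathbb{F}^++\sum_au_a[k_a]_{t_a}\,\cO_{p_a\times Q}
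\ \in K^0_\T(X\times Q).
\]
\item Each $k_a$ is zero or a coordinate sum. For $a,b$ in the same leg,
$k_a-k_b$ is zero or, up to sign, a coordinate sum.
\item $\sum_ak_a=\sum_i\nu_im_i$ with $\nu_i\in\{1,\dots,h\}$.
\end{enumerate}
\end{prop}

\begin{proof}
A map from a connected scheme $S$ of finite type to $P^\T$ is an equivariant
family of pairs $\cO_{X\times S}\to F$, where $\T$ acts trivially on $S$. We
classify these families.

\step{1}
On each fiber the cokernel is invariant and of finite length, so the section is
surjective away from $X^\T\times S$. On a chart, each graded piece of
$F[x_i^{-1}]$ is therefore a flat quotient of $\cO_S$, and so equals $\cO_S$ or
$0$. Thus the family is constant away from $X^\T$, where it equals
$\cO_C\boxtimes\cO_S$ for a unique curve $C$ as above.

The resulting map $F\to\cL\boxtimes\cO_S$ is injective on every fiber, by purity.
On a chart, the graded pieces of $F$ are coherent and flat over $S$, so they are
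subbundles of those of $\cL\boxtimes\cO_S$. Conversely, take a coherent invariant
subsheaf of $\cL\boxtimes\cO_S$ which contains $1$ and whose graded pieces are
subbundles. It is flat, and its fibers lie between $\cO_C$ and $\cL$, so it is a
family of stable pairs.

\step{2}
Put $F^+=F\cap(\cL^+\boxtimes\cO_S)$, which is again such a family. For $j\ge1$
the vector $v_{a,j}$ spans a whole graded piece of $\cL$, since the negative
entry of its degree singles out its leg. So $F$ contains all of this piece or
none of it. As $F$ is a finitely generated submodule, on each chart
\begin{equation}\label{split}
F=F^+\oplus\bigoplus_a\bigoplus_{j=1}^{k_a}\cO_S\,v_{a,j}
\end{equation}
as an $\cO_S$-module, for unique integers $k_a\ge0$. Conversely, let a family
$F^+\subset\cL^+\boxtimes\cO_S$ and a vector $k=(k_a)$ be given. The right side
of \eqref{split} is stable under $x_1,x_2,x_3$ exactly when
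\begin{itemize}
\item[(i)] $k_a\le k_b$ whenever $a\preceq b$, and
\item[(ii)] $v_{a,0}\in F^+$ whenever $k_a>0$.
\end{itemize}

The families $F^+$ are parametrized by the open and closed part of $P^\T$ with
curve $C$ and $k=0$. This part is projective, because on it
$\chi(\cO_C)\le n\le\chi(\cL^+)$. Condition (ii) is the vanishing of sections of
the quotient bundles, so it defines a closed subscheme, which depends only on
the set $\{a:k_a>0\}$. For each $k$ satisfying (i), the map $F\mapsto F^+$
identifies the part of $P^\T$ with invariants $(C,k)$ with this subscheme.

\step{3}
In each leg, list the distinct positive values of the $k_a$ in increasing order,
starting from $0$. The \emph{type} of $k$ records the position of every $k_a$ in
its list. There are finitely many types, and both (i) and the set $\{a:k_a>0\}$
depend only on the type. The vectors $k$ of a given type are freely parametrized
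by the gaps $m_1,\dots,m_r\in\Z_+$ between consecutive entries of all the lists.

A tower is now specified by $C$, a type satisfying (i), and a connected
component $Q$ of the subscheme defined by (ii). Property (1) follows from
\eqref{split}, and (2) from the definition of the gaps. Each gap occurs in at
least one $k_a$, and only for rows of one leg. A leg has at most $h$ rows, which
gives (3).
\end{proof}

\subsection{Virtual tangent bundle}
Write $\chi(-,-)$ for the class of $R\mathcal{H}om(-,-)$ pushed forward along
$X$. With $\mathbb{I}=\cO-\mathbb{F}$, the obstruction theory of \cite{PT} has
\begin{equation}\label{Tvir}
T^\vir=\chi(\cO,\cO)-\chi(\mathbb{I},\mathbb{I}).
\end{equation}
The obstruction theory and this identity are $\T$-equivariant
\cite[Section 4]{PT2}.

\begin{prop}\label{tangent}
On a tower, $T^\vir|_{Q_m}\in K^0_\T(Q)$ is the sum of a fixed finite list of
terms of the following forms:
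\begin{itemize}
\item[(A)] a class independent of $m$;
\item[(B)] $W[\ell]_t-W'[\ell]_{t^{-1}}$, where $t\ne1$ is a character and
$W,W'\in K^0_\T(Q)$ have the same rank $\rho$;
\item[(C)] $\pm u\,t^{\ell}\,t'^{\,\ell'}$, where $u,t,t'$ are characters and
$t,t'$ are linearly independent in the character lattice.
\end{itemize}
Here $\ell,\ell'$ are coordinate sums, and the other data do not depend on $m$.
The sum of $\rho\ell$ over the terms \textup{(B)} equals $\sum_ak_a$.
\end{prop}

\begin{proof}
Put $\mathbb{I}^+=\cO-\mathbb{F}^+$ and
$B_a=u_a[k_a]_{t_a}\cO_{p_a\times Q}$, omitting the rows with $k_a=0$. By
\eqref{Tvir}, up to a term (A) the class $T^\vir$ equals
\[
\sum_a\big(\chi(\mathbb{I}^+,B_a)+\chi(B_a,\mathbb{I}^+)\big)
-\sum_{a,b}\chi(B_a,B_b).
\]
Fix $a$, and number the coordinates at $p=p_a$ so that $t_a=t_1$. Let $V$ be the
$K$-theoretic restriction of $\mathbb{I}^+$ to $p\times Q$, which has rank $1$.
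The Koszul resolution of $\cO_p$ gives
\[
\chi(\mathbb{I}^+,B_a)+\chi(B_a,\mathbb{I}^+)
=u_aV^\vee[k_a]_{t_1}-u_a^{-1}t_1t_2t_3V\,[k_a]_{t_1^{-1}} .
\]
This is a term (B) with $\rho\ell=k_a$.

Next, $\chi(B_a,B_b)=0$ unless $p_b=p$. In that case, the identities
$\chi(\cO_p,\cO_p)=\prod_i(1-t_i)$ and
$(1-t_1)[k_a]_{t_1^{-1}}=t_1^{-k_a}-1$ give
\[
\chi(B_a,B_b)=u_a^{-1}u_b(1-t_2)(1-t_3)\cdot(t_1^{-k_a}-1)[k_b]_{t_b}.
\]
If $b$ is in the same leg as $a$, then
\[
(t_1^{-k_a}-1)[k_b]_{t_1}=[k_b-k_a]_{t_1}-[-k_a]_{t_1}-[k_b]_{t_1}.
\]
By \eqref{bracket} and Proposition \ref{fixed}(2), we obtain terms (B) with
$\rho=0$, in which $W$ or $W'$ is zero. Otherwise, say $t_b=t_2$. Then
\[
\chi(B_a,B_b)=u_a^{-1}u_b\,t_2(1-t_3)(t_1^{-k_a}-1)(1-t_2^{k_b}).
\]
This expands into terms (A), terms (C), and terms $\pm ut^\ell$ with $t\ne1$.
Finally, $ut^\ell=u+u(1-t^{-1})[\ell]_t$ is a term (A) plus a term (B) with
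$\rho=0$.
\end{proof}

\section{Cobordism invariants: rationality}

\subsection{Localization}
We use two general results on virtual classes. The first is the virtual
localization formula \cite{GP}, which applies to stable pairs by
\cite[Section 4]{PT2}. On each component $Q$ of $P_n(X,\beta)^\T$, split
$T^\vir|_Q=T^{\mathrm{fix}}+N^\vir$ into its fixed and moving parts. Then $Q$ has
a perfect obstruction theory with virtual tangent bundle $T^{\mathrm{fix}}$, and
\begin{equation}\label{loc}
\int_{[P_n(X,\beta)]^\vir}c^I(T^\vir)
=\sum_Q\int_{[Q]^\vir}\frac{c^I(T^\vir|_Q)}{e(N^\vir)} .
\end{equation}
The classes on the right are equivariant, and the summands are rational
functions on $\operatorname{Lie}\T$. Since $c^I$ has degree $d$, their sum is
the ordinary integral on the left, which is an integer.

The second is Siebert's formula \cite[Theorem 4.6]{Sie}:
\begin{equation}\label{siebert}
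[Q]^\vir=\big\{c(-T^{\mathrm{fix}})\cap c_F(Q)\big\}_{\rk T^{\mathrm{fix}}} .
\end{equation}
Here $c_F(Q)$ is Fulton's canonical class, which depends only on the scheme
$Q$. So $[Q]^\vir$ is determined by $Q$ and $T^{\mathrm{fix}}\in K^0(Q)$.

We evaluate \eqref{loc} at a single point $s\in\operatorname{Lie}\T=\C^3$. For a
character $t$, put $\langle t\rangle=dt(s)\in\C$. Choose $s$ so that
$\langle t\rangle$ and $\langle t'\rangle$ are linearly independent over
$\mathbb{R}$ whenever $t$ and $t'$ are independent characters. This excludes
only countably many proper real algebraic subsets. In particular
$\langle t\rangle\ne0$ for $t\ne1$.

Let $H=H^{\mathrm{even}}(Q,\C)$. A class $W\in K^0_\T(Q)$ is a finite sum
$\sum_uW_u\,u$ over characters, with $W_u\in K^0(Q)$. At $s$, its Chern
characters and the Euler class of its moving part take the values
\[
\ch_i(W)=\sum_u\sum_{j=0}^i\ch_{i-j}(W_u)\frac{\langle u\rangle^j}{j!},\qquad
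\mathsf e(W)=\prod_{u\ne1}\ \sum_{i\ge0}c_i(W_u)\langle u\rangle^{\rk W_u-i}
\]
in $H$. The map $\mathsf e$ takes sums to products, and its values are units.

\subsection{Proof of Theorem \ref{main}}
Fix $I$ and a tower. We examine how the three ingredients of the contribution of
$Q_m$ to \eqref{loc} depend on $m$, using the terms of Proposition
\ref{tangent}.

\step{1} \emph{The class $c^I(T^\vir|_{Q_m})\in H$ is a polynomial in $m$.}

It suffices to check this for $\ch_i$ of each term. It is clear for (A) and (C).
A term (B) equals
\begin{equation}\label{B}
\sum_{j=1}^{\ell}\big(Wt^j-W't^{-j}\big).
\end{equation}
The class $\ch_i$ of the $j$-th summand is a polynomial in $j$, so its sum is a
polynomial in $\ell$.

\step{2} \emph{The function $(-1)^{\sum_ak_a}\,\mathsf e(T^\vir|_{Q_m})^{-1}$ is
tame.}

A term (A) contributes a constant factor. A term (C) contributes
\[
\big(\langle u\rangle+\ell\langle t\rangle+\ell'\langle t'\rangle\big)^{\mp1}
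\]
for all but at most one pair $(\ell,\ell')$. This is tame by Lemma
\ref{tame}(4) and (2). For a term (B), put
\[
R(j)=(-1)^\rho\,\mathsf e(W't^{-j})\,\mathsf e(Wt^j)^{-1}.
\]
For large $j$, neither $Wt^j$ nor $W't^{-j}$ has a fixed part. The formula for
$\mathsf e$ then shows that $\mathsf e(W't^{-j})$ and $\mathsf e(-Wt^j)$ are
rational in $j$, with leading terms $(-j\langle t\rangle)^\rho$ and
$(j\langle t\rangle)^{-\rho}$. So $R(j)\to1$. By \eqref{B} the term contributes
$(-1)^{\rho\ell}R(1)\cdots R(\ell)$, and $R(1)\cdots R(\ell)$ is tame by Lemma
\ref{tame}(3) and (2). The signs multiply to $(-1)^{\sum_ak_a}$.

\step{3} \emph{The class $[Q_m]^\vir$ is a finite linear combination of fixed
classes in $A_*(Q)$, with tame coefficients.}

The fixed part of a term (B) is constant for large $\ell$. That of a term (C)
vanishes for all but at most one pair $(\ell,\ell')$. In both cases the fixed
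part takes finitely many values, each on a finite or cofinite set of arguments.
The indicator functions of these sets are tame as functions of $m$, by Lemma
\ref{tame}(1) and (2). Taking products, we divide $\Z_+^r$ into finitely many
sets with tame indicator functions, on each of which $T^{\mathrm{fix}}$ is
constant. By \eqref{siebert}, $[Q_m]^\vir$ is constant on each set too.

\step{4}
Products of tame functions are tame, and so are their images under linear maps
$H\to\C$. By Steps 1--3, the contribution of $Q_m$ to \eqref{loc} is therefore
$(-1)^{\sum_ak_a}f(m)$, with $f:\Z_+^r\to\C$ tame. On $Q_m$ we have
$n=n_0+\sum_ak_a$, where $n_0$ is the Euler characteristic of the fibers of
$\mathbb{F}^+$. By Proposition \ref{fixed}(3),
\[
\sum_nq^n\int_{[P_n(X,\beta)]^\vir}c^I(T^\vir)
=\sum_{\text{towers}}q^{n_0}\sum_{m\in\Z_+^r}f(m)\,
(-q)^{\nu_1m_1+\dots+\nu_rm_r}.
\]
There are finitely many towers, and the left side has integer coefficients.
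Proposition \ref{crit}, with $y=-q$, shows that the left side becomes a Laurent
polynomial after multiplication by $\prod_{j=1}^h(1-(-q)^j)^K$. By Theorem
\ref{chern}, these series, for the finitely many $I$, are the coordinates of
$Z^X_{\Omega,\beta}(q)$. \qed

\begin{remark}\label{desc}
The same proof applies when $c^I(T^\vir)$ is replaced by a product, of total
degree $d$, of descendents
\[
\tau_i(\gamma)=\pi_{P*}\big(\pi_X^*\gamma\cdot\ch_{i+2}(\mathbb{F})\big),
\qquad\gamma\in H^*(X,\Z),
\]
where $\pi_X,\pi_P$ are the projections of $X\times P$. Each $\gamma$ has an
equivariant lift, and Step 1 holds by Proposition \ref{fixed}(1). Steps 2 and 3
do not involve the integrand. Since $(i+2)!\,\ch_{i+2}$ is integral, a fixed
multiple of the series has integer coefficients. This recovers the
non-equivariant projective case of \cite[Theorem 1]{PP2}, which is the case used
in \cite{Shen}.
\end{remark}

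\end{document}
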